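# The optimal fractional order for survival: a sharp endpoint criterion and universality of the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellacci and Verzini gave conditions under which the survival threshold of the fractional logistic equation is minimized at order $s=0^+$ or $s=1$. They asked whether an intermediate order can be optimal. We prove an interpolation inequality, valid for every habitat, which relaxes their sufficient condition by an unbounded factor. We show that the new condition is sharp along its whole boundary. We also answer their question: on any fixed domain, every positive continuous function of $s\in[0,1]$ is a uniform limit of survival thresholds of two-valued habitats.

## 1. Introduction

Let $\Omega$ be a bounded connected Lipschitz domain in $\mathbb R^N$, or a rectangular flat torus (the periodic model). Let $A=-\Delta$, with Neumann conditions in the first case, and let $0=\mu_0<\mu_1\le\mu_2\le\cdots$ be its eigenvalues. We write $u_k$ for the coefficients of $u$ in an orthonormal eigenbasis, $\bar u$ for its mean, and $\|u\|$ for its $L^2$ norm. For $0\le s\le1$ put
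$$E_s(u)=\sum_{k\ge1}\mu_k^s u_k^2\in[0,\infty].$$
This is the quadratic form of $A^s$, with the convention $0^0=0$, so that $A^0u=u-\bar u$.

For $m\in\mathcal M=\{m\in L^\infty(\Omega):\bar m<0,\ m^+\not\equiv0\}$ define
$$\lambda(s)=\lambda_m(s)=\inf\Big\{E_s(u):\int_\Omega mu^2=1\Big\}.$$
For $s>0$ and motility $d>0$, the number $d^s\lambda(s)$ is the positive principal eigenvalue of $d^sA^s$ with weight $m$. A population governed by $u_t+d^sA^su=mu-u^2$ survives exactly when $d^s\lambda(s)<1$; see [BRR, PV]. Lemma 6 shows that $\lambda$ is continuous on $[0,1]$, so $\lambda(0)=\lambda(0^+)$.

We study two properties of a habitat.

* **(E)** For every $d>0$, the minimum of $d^s\lambda(s)$ over $[0,1]$ is attained at $s=0$ or $s=1$.
* **(C)** The function $\log\lambda$ is concave on $[0,1]$.

Taking $d=d^*:=\lambda(0)/\lambda(1)$ shows that (E) is equivalent to
$$\lambda(s)\ge\lambda(0)^{1-s}\lambda(1)^s\qquad(0<s<1).\tag{1}$$
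Under (E), the order $s=1$ is optimal for $d\le d^*$, and $s=0$ is optimal for $d\ge d^*$. Property (C) implies (E). If (C) fails, then $d^s\lambda(s)$ has an interior local minimum for some $d$.

Set
$$M=\|m^-\|_\infty,\qquad K=\frac{M\lambda(1)}{\mu_1},\qquad R=\frac{\lambda(1)}{\mu_1\lambda(0)}\ge1 .$$
The numbers $K$ and $R$ are scale invariant. Neither requires solving a fractional problem: $\lambda(1)$ is the classical eigenvalue, and $\lambda(0)$ is explicit (Lemma 6).

### Previous results

The best result I know is that of Pellacci and Verzini [PV, Theorems 2.2, 2.3, 3.6 and Lemma 3.7]. They show that a critical point of $s\mapsto d^s\lambda(s)$ is a local maximum if the first negative eigenvalue satisfies $|\lambda_{-1}(s)|>\lambda(s)$ there. They verify this for all $s$ when
$$K<1.$$
Since $d$ is arbitrary, their conclusion is essentially (C), and it gives (E).

Their main theorem has two alternative hypotheses, each used to obtain $K<1$. Both require $m\ge\delta>0$ on a ball of radius $\rho$. The first is
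$$\frac{\delta}{M}\rho^2\mu_1>j_N,\tag{2}$$
where $j_N$ is the first Dirichlet eigenvalue of the unit ball. The second is that $|\bar m|$ is sufficiently small in terms of these data. In [PV, Section 5] they ask whether some habitat has an optimal order in $(0,1)$, and they give numerical evidence that this happens.

Later work studies the dependence on $s$ of related principal eigenvalues, including analyticity and the limits $s\to0,1$ [ZR, TV]. The limit operator $u\mapsto u-\bar u$ appears in [TV]. For the different problem with a lethal exterior, the analogue of (1) fails by [SV]. I know of no improvement of the criterion in [PV], and of no rigorous answer to its question.

### New results

Define $\Phi(R)=1$ for $0<R\le1$, and
$$\Phi(R)=\frac{R\log R-R+1}{R-1-\log R}=\log R-1+\frac{\log^2R}{R-1-\log R}\qquad(R>1).$$
On $[1,\infty)$ this function increases strictly from $1$ to $\infty$.

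**Theorem 1.** Let $m\in\mathcal M$.

(a) For every $s\in[0,1]$,
$$\lambda(s)\ \ge\ \min\Big\{1,\frac{\Phi(R)}K\Big\}\,\lambda(0)^{1-s}\lambda(1)^s .$$
In particular, **$K\le\Phi(R)$ implies (E)**.

(b) If $K\le1$, then (C) holds.

(c) If $K\le\Phi(R)$, then (1) is strict, and if $K\le1$, the concavity is strict, with one exception. The exception is that $m=\kappa\phi/(1+\phi)$ with $A\phi=\mu\phi$, $\phi>-1$ and $\kappa,\mu>0$. In that case $\lambda(s)=\mu^s/\kappa$.

Parts (b) and (c) recover the result of [PV], together with the borderline and equality cases. The main improvement is (a). It relaxes (2) as follows.

**Corollary 2.** Suppose $m\in\mathcal M$ and $m\ge\delta>0$ on a ball of radius $\rho$ in $\Omega$. Then (E) holds if
$$\frac\delta M\rho^2\mu_1\cdot\Phi\Big(\frac{j_N\operatorname{ess\,sup}m}{\delta\rho^2\mu_1}\Big)\ \ge\ j_N .$$

**Theorem 3 (sharpness).** Let $N\ge2$, $R_0>1$ and $K_0>1$. There are bounded Lipschitz domains and two-valued weights $m\in\mathcal M$, with $(R,K)$ arbitrarily close to $(R_0,K_0)$, for which (C) fails. If $K_0>\Phi(R_0)$, they can be chosen so that (E) fails.

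Together, Theorems 1 and 3 give the following picture.

| Region | Strict interior local minimum | Interior order better than both endpoints |
|---|---|---|
| $K\le1$ | impossible | impossible |
| $1<K\le\Phi(R)$ | possible | impossible |
| $K>\Phi(R)$ | possible | possible |

The examples in the middle region show that Theorem 1(a) cannot be obtained by excluding local minima. In particular, it does not follow from the abstract criterion $|\lambda_{-1}|>\lambda$. Sharpness is meant over all domains, not on each fixed domain.

The last two theorems answer the question of [PV] on every $\Omega$ and in every dimension $N\ge1$.

**Theorem 4 (universality).** Let $f:[0,1]\to(0,\infty)$ be continuous and let $\varepsilon>0$. For every sufficiently small $d>0$ there is a two-valued $m\in\mathcal M$ such that
$$\max_{0\le s\le1}|d^s\lambda_m(s)-f(s)|<\varepsilon .$$

Thus all optimal orders can be confined to any prescribed open subinterval of $(0,1)$, and they can beat both endpoints by any factor. The number of local minima can be arbitrarily large. So can the number of components of the set of orders that allow survival.

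**Theorem 5 (prescribed resources).** Let $a,M>0$ and $m_0\in(-M,0)$. There is a weight with values in $\{a,-M\}$ and mean $m_0$ for which (E) fails.

So no condition on the bounds and the mean of $m$ alone can imply (E).

## 2. Preliminaries

Suppose $\int mu^2\ge0$, and write $u=\bar u+v$. Then
$$|\bar m||\Omega|\,\bar u^2\le2|\bar u|\,\|m\|\,\|v\|+\|m\|_\infty\|v\|^2 .$$
Also $\|v\|^2\le\mu_1^{-s}E_s(u)$. Hence
$$\int mu^2\ge0\quad\Longrightarrow\quad\|u\|^2\le CE_s(u)\quad(0\le s\le1).\tag{3}$$
Here $C$ depends only on $\Omega$ and on upper bounds for $\|m\|_\infty$ and $1/|\bar m|$.

Since $\mu_k\to\infty$, Fatou's lemma gives the following compactness property.

**(F)** If $s_n\to s>0$ and $\|u_n\|^2+E_{s_n}(u_n)$ is bounded, then along a subsequence $u_n\to u$ in $L^2$ and $E_s(u)\le\liminf E_{s_n}(u_n)$.

We also use the standard formula
$$E_s(u)=\frac{s}{\Gamma(1-s)}\int_0^\infty(u-e^{-tA}u,u)\,\frac{dt}{t^{1+s}}\qquad(0<s<1).\tag{4}$$
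It gives $E_s(|u|)\le E_s(u)$, which is also clear for $s=0,1$. By (3) and (F), for $s>0$ the infimum $\lambda(s)$ is attained at some $\psi\ge0$, and $A^s\psi=\lambda(s)m\psi$.

**Lemma 6.** The function $\lambda$ is positive and continuous on $[0,1]$, and $\mu_1^{-s}\lambda(s)$ is nondecreasing. With $a=\operatorname{ess\,sup}m$,
$$\lambda(0)=\sup\Big\{t\in(0,1/a):\ \frac1{|\Omega|}\int_\Omega\frac{dx}{1-tm}\le1\Big\}\le\frac1a .$$
If $m$ takes only the values $a$ and $-M$, then $\lambda(0)=|\bar m|/(aM)$.

*Proof.* Positivity follows from (3). Monotonicity follows from that of $\mu_1^{-s}E_s(u)$.

The infimum defining $\lambda$ may be restricted to finite combinations of eigenfunctions, so $\lambda$ is upper semicontinuous. It is lower semicontinuous at $s>0$ by (3) and (F), and at $s=0$ by monotonicity.

For $t>0$, the inequality $t\le\lambda(0)$ means that $|\Omega|^{-1}(\int u)^2\le\int(1-tm)u^2$ for all $u\in L^2$. This forces $t\le1/a$. For $t<1/a$ it is equivalent, by Cauchy–Schwarz, to the displayed integral condition. In the two-valued case,
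$$\frac1{|\Omega|}\int_\Omega\frac{dx}{1-tm}-1=\frac{t(\bar m+taM)}{(1-ta)(1+tM)},$$
which gives the last claim. ∎

The next lemma is a form of the classical Birman–Schwinger principle. For $t>0$ put
$$V=1+\frac mM\ge0,\qquad F_{s,t}(\mu)=\frac{Mt}{Mt+\mu^s},\qquad T_s(t)=V^{1/2}F_{s,t}(A)V^{1/2}.$$
Note that $F_{s,t}(0)=1$ for all $s\in[0,1]$ and $t>0$.

**Lemma 7.** We have $t\le\lambda(s)$ if and only if $\|T_s(t)\|\le1$.

*Proof.* The inequality $t\le\lambda(s)$ means that $Mt\int Vu^2\le E_s(u)+Mt\|u\|^2$ for all $u$. Equivalently, $S=\sqrt{Mt}\,V^{1/2}(A^s+Mt)^{-1/2}$ has norm at most $1$. Finally, $T_s(t)=SS^*$. ∎

## 3. The endpoint criterion

Lemma 7 reduces Theorem 1 to scalar inequalities. For $b,y>0$ and $0<s<1$, let
$$G(b,s,y)=\frac{1-s}{b+1}+\frac s{b+y}-\frac1{b+y^s}.$$

**Lemma 8.** On $[1,\infty)$, the function $\Phi(R)$ is strictly increasing and $\Phi(R)/R$ is strictly decreasing. Moreover:

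(i) If $R\ge1$, $b\le\Phi(R)/R$ and $y\ge1/R$, then $G(b,s,y)\ge0$, with equality only for $y=1$.

(ii) If $R>1$ and $b>\Phi(R)/R$, then $G(b,s,1/R)<0$ for $s$ close to $1$.

*Proof.* For $x>0$,
$$\Phi(e^x)=\frac{\sum_{n\ge2}(n-1)x^n/n!}{\sum_{n\ge2}x^n/n!}.$$
This is the mean of $n-1$ for weights proportional to $x^n/n!$. Its derivative with respect to $\log x$ is the corresponding variance, which is positive.

Let $B(x)=x/(e^x-1)=\frac x2\coth\frac x2-\frac x2$. This function is strictly convex, because $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$. So $\omega=-B'$ is strictly decreasing, and $\omega(0)=1/2$. Differentiation gives
$$\omega(-\log R)=\frac{R(R-1-\log R)}{(R-1)^2}=\frac1{1+\Phi(R)/R}.\tag{5}$$
Hence $\Phi(R)/R$ is strictly decreasing.

Clearly $G(b,s,1)=0$. For $y\ne1$ we have
$$(b+1)G=\frac{y^s-1}{b+y^s}-s\,\frac{y-1}{b+y},\qquad \frac s{y^s-1}-\frac1{y-1}=\int_s^1\omega(r\log y)\,dr .$$
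Combining these identities gives
$$G=\frac{(1-s)(y^s-1)(y-1)}{(b+y^s)(b+y)}\left[\frac1{1+b}-\frac1{1-s}\int_s^1\omega(r\log y)\,dr\right].$$
The factor before the bracket is positive.

In case (i), $r\log y>-\log R$ for $s<r<1$. By (5), the bracket is positive.

In case (ii), the bracket tends to $(1+b)^{-1}-\omega(-\log R)<0$ as $s\to1$. ∎

**Proof of Theorem 1.** (a) Put
$$\vartheta=\min\{1,\Phi(R)/K\},\qquad t_s=\vartheta\lambda(0)^{1-s}\lambda(1)^s,\qquad b=Mt_0 .$$
Then $b=\vartheta K/R\le\Phi(R)/R$. For $\mu\ge\mu_1$, the number $y=d^*\mu$ satisfies $y\ge1/R$, and $F_{s,t_s}(\mu)=b/(b+y^s)$. Lemma 8(i) gives
$$F_{s,t_s}(\mu)\le(1-s)F_{0,t_0}(\mu)+sF_{1,t_1}(\mu).\tag{6}$$
At $\mu=0$ both sides equal $1$, so (6) holds on the whole spectrum of $A$. Since $t_0\le\lambda(0)$ and $t_1\le\lambda(1)$, Lemma 7 yields
$$0\le T_s(t_s)\le(1-s)T_0(t_0)+sT_1(t_1)\le I .$$
By Lemma 7 again, $t_s\le\lambda(s)$.

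(b) Let $\sigma(x)=e^x/(1+e^x)$. This function is strictly convex on $(-\infty,0]$ and strictly concave on $[0,\infty)$. For $\mu>0$,
$$F_{s,t}(\mu)=\sigma(\log(Mt)-s\log\mu).$$
If $K\le1$, Lemma 6 gives $M\lambda(r)\le\mu_1^r$ for all $r\in[0,1]$.

Let $s_0<s_1$ and $0<\theta<1$. Put $s=(1-\theta)s_0+\theta s_1$ and $t=\lambda(s_0)^{1-\theta}\lambda(s_1)^\theta$. Convexity of $\sigma$ on $(-\infty,0]$ gives
$$F_{s,t}\le(1-\theta)F_{s_0,\lambda(s_0)}+\theta F_{s_1,\lambda(s_1)}\tag{7}$$
on the spectrum of $A$. As in (a), it follows that $t\le\lambda(s)$.

(c) Each of (6) and (7) is strict on $[\mu_1,\infty)$, except at one point $\mu$ at most. Suppose that $\lambda(s)=t$ at an intermediate point, where $t=t_s$ and $\vartheta=1$ in the case of (6).

Let $\psi\ge0$ be a minimizer at $s$. Then $\psi=F_{s,t}(A)V\psi$, so $g=V^{1/2}\psi$ satisfies $T_s(t)g=g$. Testing the operator inequalities above with $g$ shows that $(V\psi)_k=0$ unless $\mu_k\in\{0,\mu\}$. The same is then true of $\psi_k$.

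After normalization, $\psi=1+\phi$ with $A\phi=\mu\phi$. The equation becomes $tm(1+\phi)=\mu^s\phi$. Thus $1+\phi>0$ a.e., and $m=\kappa\phi/(1+\phi)$ with $\kappa=\mu^s/t$.

For a weight of this form and any $r$, the test function $1+\phi$ gives $\lambda(r)\le\mu^r/\kappa$. The operator $T_r(\mu^r/\kappa)$ preserves positivity and fixes $V^{1/2}(1+\phi)$, which is positive on $\{V>0\}$. Its norm is therefore $1$ by Schur's test. Hence $\lambda(r)=\mu^r/\kappa$. ∎

**Proof of Corollary 2.** Let $a=\operatorname{ess\,sup}m$, $K'=Mj_N/(\delta\rho^2\mu_1)$ and $R'=K'a/M$. The hypothesis says that $K'\le\Phi(R')$.

Testing with the first Dirichlet eigenfunction of the ball gives $K\le K'$. Lemma 6 gives $K/R=M\lambda(0)\le K'/R'$.

If $R\ge R'$, then $K\le\Phi(R')\le\Phi(R)$. If $R<R'$, then $K/R\le\Phi(R')/R'\le\Phi(R)/R$. In both cases Theorem 1(a) applies. ∎

## 4. Sharpness: proof of Theorem 3

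We use three chambers joined by thin corridors. The reduction of such domains to finite graphs is classical [JM], and we prove the version we need.

**Step 1: a graph with three vertices.** Put $b=K_0/R_0$, $\ell_0=1/R_0$ and $\ell_1=\ell_2=(1-\ell_0)/2$. Give $\mathbb R^3$ the inner product $\sum_{j=0}^2\ell_jz_jz_j'$. For small $\eta\ge0$, define the self-adjoint operator $L$ by
$$(Lz,z)=c_1(z_1-z_0)^2+c_2(z_2-z_0)^2,\qquad c_1=\ell_1(1+\eta),\quad c_2=\ell_2(1-\eta).$$
Let its eigenvalues be $0<\nu_1<\nu_2$. At $\eta=0$ we have $\nu_1=1$, with eigenvector $(0,1,-1)$, and $\nu_2=R_0$.

For $\eta>0$, no eigenvector has $z_0=0$. Indeed, $z_0=0$ forces $c_1z_1+c_2z_2=0$, so $z_1z_2\ne0$. The eigenvalue would then equal both $1+\eta$ and $1-\eta$.

Hence the unit vector supported at vertex $0$ has spectral measure
$$\ell_0\delta_0+(1-\ell_0)\big(p\,\delta_{\nu_1}+(1-p)\delta_{\nu_2}\big),\tag{8}$$
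where $p>0$ for $\eta>0$, and $p\to0$ as $\eta\to0$.

Define $\gamma(s)>0$ by
$$p\frac{\gamma}{\gamma+\nu_1^s}+(1-p)\frac\gamma{\gamma+\nu_2^s}=\frac b{1+b}.\tag{9}$$
Write $\gamma(s)=b\nu_2^se^{h(s)}$. Then (9) becomes
$$(1-p)\big[\sigma(\log b+h)-\sigma(\log b)\big]=-p\big[\sigma\big(\log b+s\log\tfrac{\nu_2}{\nu_1}+h\big)-\sigma(\log b)\big].$$
Let $\eta\to0$. The right side is $O(p)$, so $h(s)\to0$. Dividing by $p$ gives
$$\frac{h(s)}p\to-\frac{S(s)-S(0)}{\sigma'(\log b)},\qquad S(s)=\sigma(\log b+s\log R_0)=\frac b{b+R_0^{-s}}.\tag{10}$$
Also $\gamma(1)/\nu_1\to K_0$ and $\gamma(1)/(\nu_1\gamma(0))\to R_0$.

Since $bR_0=K_0>1$, the function $S$ is strictly concave near $s=1$. By (10), for small $\eta$ the function $\log\gamma$ strictly violates concavity at three fixed points.

If $K_0>\Phi(R_0)$, Lemma 8(ii) gives an $s$ with $S(s)>(1-s)S(0)+sS(1)$. By (10), $\gamma(s)<\gamma(0)^{1-s}\gamma(1)^s$ for small $\eta$.

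Fix such a small $\eta>0$. It now suffices to construct domains $\Omega_\varepsilon$ and two-valued weights with $M=1$ whose thresholds $\lambda_\varepsilon$ satisfy
$$\varepsilon^{-1}\mu_1(\Omega_\varepsilon)\to\nu_1,\qquad\varepsilon^{-s}\lambda_\varepsilon(s)\to\gamma(s)\quad\text{for each }s\in[0,1].\tag{11}$$

**Step 2: the domains.** Place intervals $I_1,I_0,I_2$ of lengths $\ell_1,\ell_0,\ell_2$ on the line, in this order, separated by gaps $J_1,J_2$ of length $1$. Join the chambers $C_j=I_j\times(0,1)^{N-1}$ by the corridors
$$\overline{J_i}\times(0,c_i\varepsilon)\times(0,1)^{N-2},\qquad i=1,2.$$
The resulting domain $\Omega_\varepsilon$ is the product of a polygon and a cube, so it is Lipschitz.

Let $L_\varepsilon=A/\varepsilon$ on $\Omega_\varepsilon$. Let $Uz=\sum z_j1_{C_j}$, an isometry of $\mathbb R^3$ into $L^2(\Omega_\varepsilon)$. We claim that
$$\|(1+L_\varepsilon)^{-1}-U(1+L)^{-1}U^*\|\to0.\tag{12}$$

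Take $\|f_\varepsilon\|\le1$ and $u_\varepsilon=(1+L_\varepsilon)^{-1}f_\varepsilon$. Then $\|u_\varepsilon\|^2+\varepsilon^{-1}\|\nabla u_\varepsilon\|^2\le1$. Along a subsequence, $U^*f_\varepsilon\to f$, and the means $a_{j,\varepsilon}$ of $u_\varepsilon$ on $C_j$ converge to numbers $a_j$.

By the Poincaré and trace inequalities on the fixed chambers, $u_\varepsilon-a_{j,\varepsilon}$ is $O(\varepsilon^{1/2})$ both in $L^2(C_j)$ and in $L^q(\partial C_j)$, for some $q>2$. By Hölder's inequality, its mean square over an adjacent corridor mouth is $O(\varepsilon^{1-2/q})$, which tends to $0$. Integrating along the corridors shows that they carry $O(\varepsilon)$ of $\int u_\varepsilon^2$. Hence $\|u_\varepsilon-Ua\|\to0$.

Given $z\in\mathbb R^3$, let $\zeta$ equal $z_j$ on $C_j$ and be affine in $x_1$ along the corridors. The convergence at the mouths gives
$$\varepsilon^{-1}\int\nabla u_\varepsilon\cdot\nabla\zeta\to\sum_{i=1}^2c_i(a_i-a_0)(z_i-z_0).$$
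Testing the equation for $u_\varepsilon$ with $\zeta$ now yields $(1+L)a=f$. Since the sequence $f_\varepsilon$ was arbitrary, (12) follows.

The min–max principle and (12) give the first part of (11). Polynomial approximation in the resolvent gives
$$\|F(L_\varepsilon)-UF(L)U^*\|\to0$$
for every continuous $F$ on $[0,\infty)$ that vanishes at infinity.

**Step 3: the weights.** Let $m=v1_{C_0}-1$, where
$$\frac1v=\ell_0+(1-\ell_0)\frac b{1+b}.$$
Then $1<v<1/\ell_0$. So $m\in\mathcal M$, $M=1$ and $V=v1_{C_0}$. For $s>0$, Step 2 and (8) give
$$\|T_s(\varepsilon^st)\|\to v\Big[\ell_0+(1-\ell_0)\Big(\frac{pt}{t+\nu_1^s}+\frac{(1-p)t}{t+\nu_2^s}\Big)\Big].$$
This also holds for $s=0$, because $\|T_0(t)\|=v(t+\ell_0/|\Omega_\varepsilon|)/(t+1)$ and $|\Omega_\varepsilon|\to1$.

The limit is strictly increasing in $t$, and by (9) it equals $1$ at $t=\gamma(s)$. Lemma 7 gives the second part of (11). ∎

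## 5. Universality: proof of Theorem 4

We first build, in $\mathbb R^N$, a patch whose threshold has a narrow well at a prescribed order. We then combine finitely many patches and transfer them to $\Omega$.

On $\mathbb R^N$ let $\mathcal E_s(u)=\int|\xi|^{2s}|\hat u|^2d\xi$, with the unitary Fourier transform. A *patch* is a pair $P=(D,w)$, where $D$ is a finite union of balls with disjoint closures, $w\in L^\infty(D)$ and $w^+\not\equiv0$. Functions in $L^2(D)$ are extended by zero. The *profile* of $P$ is
$$\Lambda_P(s)=\inf\Big\{\mathcal E_s(u):u\in L^2(D),\ \int wu^2=1\Big\}.$$

We use four elementary facts.

* For $u\in L^2(D)$ we have $|\hat u|^2\le(2\pi)^{-N}|D|\,\|u\|^2$. Hence
$$\|u\|^2\le C_D\,\mathcal E_s(u)\qquad(0\le s\le1).\tag{13}$$
* By Rellich's theorem, (F) holds for $\mathcal E_s$ on $L^2(D)$.
* If $D$ is a ball, dilation and mollification allow the infimum to be taken over $C_c^\infty(D)$. So $\Lambda_P$ is then upper semicontinuous.
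* For $\kappa,r>0$, the patch $(rD,\kappa^{-1}w(\cdot/r))$ has profile $\kappa r^{-2s}\Lambda_P(s)$.

**Lemma 9.** For every $s_0\in[0,1]$ and $\eta\in(0,1)$ there is a patch $P$ on a ball such that
$$\Lambda_P\ge(1-\eta)f\ \text{ on }[0,1],\qquad\Lambda_P(s_0)<(1+\eta)f(s_0).$$

*Proof.* First let $s_0=0$. Choose $r\ge1$ so large that $(1-\eta/2)r^{2s}f(0)\ge(1-\eta)f(s)$ on $[0,1]$. Choose $D$ so small that, for every $u\in L^2(D)$, at most a fraction $\eta/2$ of $\int|\hat u|^2$ lies in $|\xi|\le r$. Then $w=1/f(0)$ works.

Now let $s_0>0$. We use the familiar homogenization effect by which a rapidly oscillating potential acts as an attractive one. Let $D$ be the unit ball, and set
$$\alpha=\inf_{0\ne u\in L^2(D)}\frac{\mathcal E_{s_0}(u)}{\|u\|^2},\qquad e_k(x)=\sqrt2\cos(kx_1),\qquad w_k=\sqrt{2\alpha}\,k^{s_0}e_k-\alpha .$$
For large $k$, let $\Lambda_k$ be the profile of $(D,w_k)$, and put
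$$g_k(s)=k^{4(s_0-s)/3}\Lambda_k(s).$$
We prove three claims.

1. $g_k(s)\ge c\,k^{|s-s_0|/3}$ on $[0,1]$, with $c>0$ independent of $k$.
2. $\liminf_{k\to\infty}\inf_{s}g_k(s)\ge1$.
3. $\limsup_{k\to\infty}g_k(s_0)\le1$.

These suffice. By scaling, $f(s_0)g_k$ is the profile of a patch on a ball. For large $k$, it satisfies the lower bound near $s_0$ by Claim 2 and continuity of $f$, and elsewhere by Claim 1. Claim 3 gives the upper bound.

*Claim 1.* Put $\mathbf k=(k,0,\dots,0)$ and $z=k^{s_0-s}$. For real $u\in L^2(\mathbb R^N)$,
$$\Big|\int e_ku^2\Big|\le\sqrt2\int|\hat u(\xi)|\,|\hat u(\xi+\mathbf k)|\,d\xi.\tag{14}$$
At least one of $|\xi|$ and $|\xi+\mathbf k|$ is at least $k/2$. So the right side is at most $Ck^{-s}\|u\|\mathcal E_s(u)^{1/2}$.

If $u\in L^2(D)$ and $\mathcal E_s(u)=1$, this estimate and (13) give
$$\int w_ku^2\le Cz\|u\|-\alpha\|u\|^2\le C'\min(z,z^2).$$
Hence $g_k(s)\ge c\max(z^{1/3},z^{-2/3})$, which proves the claim.

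*Claim 2.* Suppose it fails. Then, along a subsequence, there are $\tau>0$, $s_k\in[0,1]$ and $u_k\in L^2(D)$ with
$$\mathcal E_{s_k}(u_k)=1,\qquad\int w_ku_k^2\ge(1+\tau)z_k^{4/3},\qquad z_k=k^{s_0-s_k}.\tag{15}$$
By Claim 1, $|s_k-s_0|\log k$ is bounded. So $s_k\to s_0$, and we may assume $z_k\to z\in(0,\infty)$. By (13) and (F), we may also assume $u_k\to u$ in $L^2$.

Split $u_k=l_k+h_k$, where $\hat l_k=1_{\{|\xi|\le\sqrt k\}}\hat u_k$. We may assume $\mathcal E_{s_k}(h_k)\to q\in[0,1]$. By Fatou's lemma,
$$X:=\alpha\|u\|^2\le\mathcal E_{s_0}(u)\le1-q.$$

For large $k$ we have $\int e_kl_k^2=0$. The function $e_kl_k$ has norm $\|l_k\|$, and its spectrum lies in $|\xi|\ge k-\sqrt k$. Therefore
$$\Big|\int e_kl_kh_k\Big|\le(k-\sqrt k)^{-s_k}\|u_k\|\,\mathcal E_{s_k}(h_k)^{1/2}.$$
When (14) is applied to $h_k$, both frequencies are at least $\sqrt k$ and one is at least $k/2$. Hence $|\int e_kh_k^2|\le Ck^{-3s_k/2}$. Altogether,
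$$\limsup\int w_ku_k^2\le2z\sqrt{2Xq}-X\le2z\sqrt{2X(1-X)}-X .$$

The last expression is at most the larger eigenvalue $\kappa>0$ of
$$\begin{pmatrix}-1&\sqrt2z\\ \sqrt2z&0\end{pmatrix}.$$
This eigenvalue satisfies $2z^2=\kappa^2+\kappa\ge2\kappa^{3/2}$. So $\kappa\le z^{4/3}$, which contradicts (15).

*Claim 3.* Take $\chi\in C_c^\infty(D)$ with $\|\chi\|=1$, and let $u_k=\chi\,(1+\sqrt{2\alpha}\,k^{-s_0}e_k)$. Since $\hat\chi$ and $\widehat{\chi^2}$ decay rapidly,
$$\mathcal E_{s_0}(u_k)\to\mathcal E_{s_0}(\chi)+2\alpha,\qquad\int w_ku_k^2\to4\alpha-\alpha=3\alpha .$$
We can take $\mathcal E_{s_0}(\chi)$ arbitrarily close to $\alpha$, which proves the claim. ∎

We now prove Theorem 4. Fix $\eta\in(0,1/10)$ with $4\eta\max f<\varepsilon$.

**Step 1: combining patches.** By Lemma 9, upper semicontinuity and compactness, there are finitely many patches $P_i=(D_i,w_i)$ with
$$(1-\eta)f\le\min_i\Lambda_{P_i}<(1+\eta)f\quad\text{on }[0,1].$$
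Translate them to mutual distance at least $r\ge1$, and let $P=(D,w)$ be their union.

Let $u\in L^2(D)$ have finite energy, and write $u=\sum u^i$ with $u^i\in L^2(D_i)$. Each $u^i$ has finite energy, since it is $u$ times a smooth cutoff. For $s=0,1$ the cross terms in $\mathcal E_s(u)$ vanish. For $0<s<1$ they equal
$$-c_{N,s}\iint \frac{u^i(x)u^j(y)}{|x-y|^{N+2s}}\,dx\,dy,\qquad c_{N,s}=\frac{4^ss\,\Gamma(N/2+s)}{\pi^{N/2}\Gamma(1-s)}.$$
The constants $c_{N,s}$ are bounded in $s$. By (13),
$$\mathcal E_s(u)\ge(1-Cr^{-N})\sum_i\mathcal E_s(u^i),$$
with $C$ independent of $r$ and $s$. Also $\int wu^2\le\sum_i\mathcal E_s(u^i)/\min_i\Lambda_{P_i}(s)$, and clearly $\Lambda_P\le\min_i\Lambda_{P_i}$. So for large $r$,
$$(1-2\eta)f\le\Lambda_P<(1+\eta)f .$$
Fix this patch $P$.

**Step 2: transfer to $\Omega$.** Assume $0\in\Omega$ and put $\Omega'=d^{-1/2}\Omega$. By scaling, $d^s\lambda_m(s)$ on $\Omega$ equals $\lambda(s)$ on $\Omega'$ for the weight $m(\sqrt d\,\cdot)$. From now on we work on $\Omega'$, and $E_s$, $\mu_1$ and $\lambda$ refer to $\Omega'$.

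For small $d$ we have $D\subset B_\varrho$ and $B_{2\varrho}\subset\Omega'$, where $\varrho\to\infty$ as $d\to0$. We claim that for $u\in L^2(D)$ the two energies are finite simultaneously, and that
$$|E_s(u)-\mathcal E_s(u)|\le C\varrho^{-1/2}\|u\|^2\qquad(0\le s\le1).\tag{16}$$
For $s=1$ the energies agree. For $s=0$ they differ by $(\int u)^2/|\Omega'|$, which satisfies this bound.

For $0<s<1$, let $p_t$, $p_t^0$ and $p_t^B$ be the heat semigroups of $\Omega'$, of $\mathbb R^N$, and of $B_{2\varrho}$ with Dirichlet conditions. Both $p_t-p_t^B$ and $p_t^0-p_t^B$ are symmetric and preserve positivity. Both send $1$ to $1-p_t^B1$, the probability that Brownian motion has left $B_{2\varrho}$ by time $t$.

On $B_\varrho$ this probability is at most $2Nt/\varrho^2$, by Doob's inequality. Schur's test gives
$$|((p_t-p_t^0)u,u)|\le4Nt\varrho^{-2}\|u\|^2 .$$
For $t\ge\varrho$, both $(p_tu,u)$ and $(p_t^0u,u)$ lie between $0$ and their values at $t=\varrho$. Moreover $(p^0_\varrho u,u)\le(4\pi\varrho)^{-N/2}|D|\,\|u\|^2$. Hence, for all $t>0$,
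$$|((p_t-p_t^0)u,u)|\le C\varrho^{-1/2}\min(t,1)\|u\|^2 .$$
Insert this into (4) and its analogue on $\mathbb R^N$. This gives (16), because
$$\frac s{\Gamma(1-s)}\int_0^\infty\frac{\min(t,1)}{t^{1+s}}\,dt=\frac1{\Gamma(2-s)}$$
is bounded.

Let $\lambda_\infty(s)=\inf\{E_s(u):u\in L^2(D),\ \int wu^2=1\}$. By (13) and (16), every sufficiently small $d$ satisfies
$$(1-3\eta)f<\lambda_\infty<(1+2\eta)f,\qquad|D|\le\tfrac\eta2|\Omega'| .$$
Fix any such $d$.

**Step 3: a bounded weight.** Let $m_n=w$ on $D$ and $m_n=-n$ elsewhere. Then $m_n\in\mathcal M$ for all $n\ge n_0$, for some $n_0$. The values $\lambda_{m_n}(s)$ increase with $n$ and are at most $\lambda_\infty(s)$. We show that they converge to $\lambda_\infty(s)$.

Take $u_n$ with $\int m_nu_n^2=1$ and $E_s(u_n)\le\lambda_{m_n}(s)+1/n$. Applying (3) to $m_{n_0}\ge m_n$ shows that $\|u_n\|$ is bounded. Hence
$$\int_{\Omega'\setminus D}u_n^2=O(1/n),\qquad\int_Dwu_n^2\ge1.$$
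For $s>0$, the convergence now follows from (F). For $s=0$, it follows from $E_0(1_Du_n)=E_0(u_n)+o(1)$.

By Lemma 6, the sets $\{s:\lambda_{m_n}(s)>(1-3\eta)f(s)\}$ are open. They increase with $n$ and cover $[0,1]$. So we can fix $n\ge\|w\|_\infty$ such that $m=m_n$ satisfies
$$(1-3\eta)f<\lambda_m<(1+2\eta)f\quad\text{on }[0,1].\tag{17}$$

**Step 4: two values.** Let $a=\operatorname{ess\,sup}m\le n$. Since $-n\le m\le a$, there are weights $m^j$ with values in $\{a,-n\}$ that converge weakly-$*$ to $m$. They belong to $\mathcal M$ for large $j$. We show that, for large $j$,
$$(1-4\eta)f<\lambda_{m^j}<(1+2\eta)f\quad\text{on }[0,1].$$
This will complete the proof.

By (17), for each $s$ there is a finite combination $u$ of eigenfunctions such that $E_r(u)<(1+2\eta)f(r)\int mu^2$ for all $r$ in a compact neighbourhood of $s$ in $[0,1]$. The same holds with $m^j$ in place of $m$ for large $j$. A finite cover gives the upper bound.

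Suppose the lower bound fails. Then, along a subsequence, $\lambda_{m^j}(s_j)\le(1-4\eta)f(s_j)$ and $s_j\to s$.

If $s>0$, we apply (3) and (F) to the minimizers. This gives $\lambda_m(s)\le(1-4\eta)f(s)$, contrary to (17).

If $s=0$, Lemma 6 gives
$$\lambda_{m^j}(s_j)\ge\mu_1^{s_j}\,\frac{|\overline{m^j}|}{an}\longrightarrow\frac{|\bar m|}{an}.$$
Here $|\bar m|/n\ge1-2|D|/|\Omega'|\ge1-\eta$, and $1/a\ge\lambda_m(0)>(1-3\eta)f(0)$. So the limit exceeds $(1-4\eta)f(0)$, which is again a contradiction. ∎

## 6. Prescribed resources: proof of Theorem 5

Choose $m_1\in(m_0,0)$. Let $q$ be a $1$-periodic function on $\mathbb R$ with values in $\{a,-M\}$ and mean $m_1$. Put $q_\varepsilon(x)=q(x_1/\varepsilon)$. On a torus, we take $\varepsilon$ to divide the first period.

Fix a ball $B\Subset\Omega$ so small that $a1_B-M1_{\Omega\setminus B}$ has mean less than $m_0$. For small $\varepsilon$, the mean of $q_\varepsilon$ exceeds $m_0$. So we can change $q_\varepsilon$ to $-M$ on a suitable subset of $\Omega\setminus B$ and obtain a weight $m_\varepsilon\le q_\varepsilon$ with mean exactly $m_0$. Write $\lambda_\varepsilon=\lambda_{m_\varepsilon}$. By Lemma 6,
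$$\lambda_\varepsilon(0)=\lambda_*:=\frac{|m_0|}{aM}.$$

**Lower bound at $s=1$.** Write $q=m_1+Q'$ with $Q$ bounded and periodic. Integration by parts, the trace inequality and Young's inequality give, for small $\varepsilon$,
$$\int m_\varepsilon u^2\le\int q_\varepsilon u^2\le m_1\|u\|^2+C\varepsilon\big(\|u\|^2+\|u\|\|\nabla u\|\big)\le C'\varepsilon^2\|\nabla u\|^2 .$$
Thus $\lambda_\varepsilon(1)\ge c\,\varepsilon^{-2}$, with $c>0$ independent of $\varepsilon$.

**Upper bound for $0<s<1$.** On the unit circle $\mathbb R/\mathbb Z$, Lemma 6 gives $\lambda_q(0)=|m_1|/(aM)<\lambda_*$. So there is a smooth $1$-periodic $\varphi$ with
$$\int_0^1q\varphi^2=1,\qquad\beta_0:=\int_0^1(\varphi-\bar\varphi)^2<\lambda_* .$$
Put $\beta_1=\int_0^1(\varphi')^2$. Take $\chi\in C_c^\infty(B)$ with $\|\chi\|=1$, and write
$$u_\varepsilon=\chi\,\varphi(x_1/\varepsilon)=\bar\varphi\chi+v_\varepsilon.$$
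Periodic averaging gives
$$\int m_\varepsilon u_\varepsilon^2\to1,\qquad\|v_\varepsilon\|^2\to\beta_0,\qquad\varepsilon^2\|\nabla v_\varepsilon\|^2\to\beta_1 .$$
By the triangle and Hölder inequalities,
$$E_s(u_\varepsilon)^{1/2}\le|\bar\varphi|E_s(\chi)^{1/2}+\|v_\varepsilon\|^{1-s}\|\nabla v_\varepsilon\|^s.$$
Therefore
$$\limsup_{\varepsilon\to0}\varepsilon^{2s}\lambda_\varepsilon(s)\le\beta_0^{1-s}\beta_1^s .$$

Since $\beta_0<\lambda_*$, we can fix a small $s>0$ with $\beta_0^{1-s}\beta_1^s<\lambda_*^{1-s}c^s$. For small $\varepsilon$ we then have $\lambda_\varepsilon(s)<\lambda_\varepsilon(0)^{1-s}\lambda_\varepsilon(1)^s$. So (E) fails. ∎
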